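# Sound and Recoil: A General Rule for Pseudomomentum in Moving Fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine when the pseudomomentum of sound gives the real force that it exerts in a moving fluid. For rigid bodies in an unbounded subsonic potential flow, the total second-order impulse of a pulse equals the pseudomomentum lost. There is no restriction on wavelength, shape, circulation or equation of state, and no expansion in Mach number. Torques and forces on individual bodies follow by varying the acoustic metric. The same argument extends the impulse–pseudomomentum theorem to a vortex of arbitrary Mach number, provided that its core does not deform secularly. In a system of ducts the rule generally fails. I find its error in closed form, together with a necessary and sufficient condition for the error to vanish.

## I. Introduction

Sound pushes on whatever scatters it. The push is quadratic in the amplitude, so it would seem that we must find the second-order motion of the fluid before we can compute it. There is a well-known shortcut, the *pseudomomentum rule*: solve only the linear wave equation, see how much pseudomomentum the wave loses, and call this the force. The difficulty is that the shortcut is sometimes wrong.

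Stone [1] used the acoustic metric to derive the balance laws for pseudoenergy and pseudomomentum in a moving fluid. He left out the second-order mean velocity, which is not a property of the wave alone, and concluded that no general rule tells us when these laws give real forces. One of his motives was the dispute over the Iordanskii force on a superfluid vortex.

Parts of the answer are known. Failures of the rule in confined fluids go back to Rayleigh [2] and Brillouin [3]. Its success for an obstacle in an unbounded fluid at rest underlies the usual theory of radiation force [4], and McIntyre and Mobbs [5] have examined both its validity for immersed obstacles and its exceptions. The force on a vortex has been calculated at small Mach number [6–8].

The closest general result for nonuniform flow is the impulse–pseudomomentum theorem of Bühler and McIntyre [9], with its acoustic variant in [10]. This theorem needs a nondivergent mean flow, and hence a small Mach number. McIntyre [10] points out that an example worked to second order in Mach number [11] obeys the rule although it lies outside the theorem, and he poses the wider validity of the rule as a challenge.

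In this article we remove the restriction to small Mach number. There are three results.

1. **Open space** (Section VI). For any subsonic potential flow past rigid bodies, the linear wave determines the whole second-order pressure impulse on the walls, through the variation of the acoustic action. For the total force this is exactly the pseudomomentum rule. Nothing is assumed about the second-order flow.
2. **Vortices** (Section VII). The rule gives the mean recoil of a held or drifting vortex with a rotational, even supersonic, core. Here I assume that the sound radiates away and that the core keeps its shape.
3. **Ducts** (Section VIII). The error in the rule is an explicit integral over the outgoing sound. It vanishes for all escaping waves if and only if the flow velocity is the same in every duct and the vector areas of the ducts sum to zero.

All three come from pairing the second-order flow with an auxiliary one. Such reciprocal arguments are familiar in the calculation of hydrodynamic loads [12]. What we need in addition is a bound on the auxiliary flow that remains uniform as the averaging time becomes infinite. We begin with an example that shows what is at stake.

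## II. A Pulse in a Tube

Consider a simple wave running down a tube of unit area into fluid at rest. Let $\rho'$ be the excess density, and let

$$G=\frac{d\ln c}{d\ln\rho}$$

be the Grüneisen parameter. In a simple wave $u=\int c\,d\rho/\rho$. To second order, the momentum is therefore

$$\int\rho u\,dx=c\int\rho'dx+\frac{G+1}{2}\,\frac{\mathcal E}{c},\qquad \mathcal E=\frac{c^2}{\rho_0}\int\rho'^2dx. \tag{2.1}$$

The pseudomomentum is $\mathcal E/c$. A pulse that carries no net mass thus has an extra momentum $(G-1)\mathcal E/2c$. This is Rayleigh's result [2].

The extra momentum resides in the second-order fields, and it travels with the pulse. We must find out in which circumstances a pulse can carry such momentum away to infinity.

## III. The Second-order Flow

Let a barotropic fluid fill a smooth connected region $\Omega$ in $d=2$ or $3$ dimensions. The walls are rigid, and their normal $\mathbf n$ points out of the fluid. The enthalpy $\mu(\rho)$ is smooth, with $\mu'=c^2/\rho>0$.

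The background $(\rho_0,\mathbf v)$ is a smooth, steady, irrotational flow, possibly with circulation. Its density is bounded above and away from zero, and

$$\sup|\mathbf v|/c<1 .$$

As in [10, 11], we make sound with a force potential $a\chi(\mathbf x,t)$. The function $\chi$ is bounded with all its derivatives, vanishes for $t\le0$, and is supported in a fixed bounded region away from the walls. If it also vanishes after some finite time, I call the wave a *pulse*. With $\mathbf u=\mathbf v+\nabla\phi$, the equations of motion are

$$\dot\rho+\nabla\cdot(\rho\mathbf u)=0,\qquad \dot\phi+\tfrac12|\mathbf u|^2+\mu(\rho)+a\chi=\text{const}. \tag{3.1}$$

Set $\rho=\rho_0+a\rho_1+a^2\rho_2+\cdots$ and $\phi=a\phi_1+a^2\phi_2+\cdots$. At first order,

$$\dot\rho_1+\nabla\cdot(\rho_1\mathbf v+\rho_0\nabla\phi_1)=0,\qquad \dot\phi_1+\mathbf v\cdot\nabla\phi_1+\frac{c^2}{\rho_0}\rho_1+\chi=0 . \tag{3.2}$$

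At second order,

$$\dot\rho_2+\nabla\cdot(\rho_2\mathbf v+\rho_0\nabla\phi_2+\mathbf p)=0,\qquad \dot\phi_2+\mathbf v\cdot\nabla\phi_2+\frac{c^2}{\rho_0}\rho_2+q=0, \tag{3.3}$$

where

$$\mathbf p=\rho_1\nabla\phi_1,\qquad q=\tfrac12|\nabla\phi_1|^2+\left(G-\tfrac12\right)\frac{c^2\rho_1^2}{\rho_0^2}. \tag{3.4}$$

All these fields start from zero, and $\partial_n\phi_1=\partial_n\phi_2=0$ on the walls. In particular $\int\rho_2=0$. The vector $\mathbf p$ is the pseudomomentum density.

We also need

$$E=\frac{c^2\rho_1^2}{2\rho_0}+\frac{\rho_0}{2}|\nabla\phi_1|^2,\qquad L=\frac{c^2\rho_1^2}{2\rho_0}-\frac{\rho_0}{2}|\nabla\phi_1|^2 . \tag{3.5}$$

Where $\chi=0$, $L$ is the Lagrangian density $\frac12\sqrt{-g}\,g^{\mu\nu}\partial_\mu\phi_1\partial_\nu\phi_1$ of the acoustic metric [1]. Note that $|\mathbf p|\le E/c$ and $|q|\le CE$.

The pseudoenergy $H=\int(E+\mathbf v\cdot\mathbf p)$ is conserved when the source is off. Because the flow is subsonic, $H$ is comparable to $\int E$. Applying the energy estimate to time derivatives of (3.2) and (3.3), and recovering space derivatives by elliptic regularity, shows that no field grows faster than a power of $t$. The supports spread at finite speed. These facts justify the integrations by parts below.

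The coefficient of $a^2$ in the pressure is $c^2\rho_2+Gc^2\rho_1^2/\rho_0$. By (3.3), this is

$$P^{(2)}=L-\rho_0(\dot\phi_2+\mathbf v\cdot\nabla\phi_2). \tag{3.6}$$

The first term is the pressure retained in [1]. The real second-order force on the walls is $\mathbf F=\oint P^{(2)}\mathbf n$.

Differentiating $\mathbf p$ with the help of (3.2) gives the pseudomomentum law of [1], here with $\rho_0$ allowed to vary:

$$\dot p_j+\partial_i\big[(\rho_0\partial_i\phi_1+\rho_1v_i)\partial_j\phi_1+\delta_{ij}L\big]=-p_i\partial_jv_i-q\,\partial_j\rho_0-\rho_1\partial_j\chi . \tag{3.7}$$

Write $\mathbf K=\int\mathbf p$. The force predicted by the rule is the rate at which the source supplies pseudomomentum, less the rate at which the wave accumulates it:

$$\mathbf F^*=-\int\rho_1\nabla\chi-\dot{\mathbf K}=\oint L\,\mathbf n+\int(p_i\nabla v_i+q\nabla\rho_0). \tag{3.8}$$

Conservation of real momentum, on the other hand, gives

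$$\mathbf F-\mathbf F^*=-\dot{\mathbf M},\qquad \mathbf M=\int(\rho_2\mathbf v+\rho_0\nabla\phi_2). \tag{3.9}$$

The quantity $\mathbf M$ is the extra momentum of Section II.

We will sum impulses with a factor $e^{-\epsilon t}$, where $0<\epsilon\le1$, and then let $\epsilon\to0$. This agrees with the ordinary time integral whenever the latter exists. The corresponding time average is

$$\langle X\rangle=\epsilon\int_0^\infty e^{-\epsilon t}X\,dt,\qquad\text{so that}\quad \int_0^\infty e^{-\epsilon t}\dot X\,dt=\langle X\rangle\ \text{ if }X(0)=0. \tag{3.10}$$

The rule therefore gives the correct impulse exactly when $\langle\mathbf M\rangle\to0$. All our statements concern the coefficient of $a^2$, so the limit $a\to0$ is taken first. Constants $C$ never depend on $\epsilon$.

## IV. Reciprocity

For any time-independent functions $z$ and $\sigma$, equations (3.3) give

$$\frac{d}{dt}\int(\rho_2z-\phi_2\sigma)=\int\Big[\rho_2\Big(\mathbf v\cdot\nabla z+\frac{c^2}{\rho_0}\sigma\Big)+\nabla\phi_2\cdot(\rho_0\nabla z+\sigma\mathbf v)+\mathbf p\cdot\nabla z+q\sigma\Big]. \tag{4.1}$$

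Suppose that we want the average of

$$\Lambda=\int(f\rho_2+\mathbf g\cdot\nabla\phi_2) \tag{4.2}$$

for given $f(\mathbf x)$ and $\mathbf g(\mathbf x)$. We choose $z$ and $\sigma$ so that

$$\sigma=\frac{\rho_0}{c^2}(\epsilon z-\mathbf v\cdot\nabla z-f),\qquad \int\big[(\rho_0\nabla z+\sigma\mathbf v+\mathbf g)\cdot\nabla\psi+\epsilon\sigma\psi\big]=0 \tag{4.3}$$

for every smooth $\psi$ of bounded support. The test function need not vanish on the walls.

The right side of (4.1) now becomes $\epsilon\int(\rho_2z-\phi_2\sigma)-\Lambda+\int(\mathbf p\cdot\nabla z+q\sigma)$. Multiplying by $\epsilon e^{-\epsilon t}$ and integrating, we find

$$\langle\Lambda\rangle=\Big\langle\int(\mathbf p\cdot\nabla z+q\sigma)\Big\rangle . \tag{4.4}$$

The second-order fields have disappeared from the right side.

To study $z$, write $\partial\psi$ for the $(d+1)$-component vector $(\nabla\psi,\epsilon\psi)$. Eliminating $\sigma$ from (4.3) gives

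$$\int\partial\psi\cdot\mathsf A\,\partial z=\int S\cdot\partial\psi, \tag{4.5}$$

where

$$\partial\psi\cdot\mathsf A\,\partial z=\rho_0\nabla\psi\cdot\nabla z+\frac{\rho_0}{c^2}(\epsilon\psi+\mathbf v\cdot\nabla\psi)(\epsilon z-\mathbf v\cdot\nabla z),\qquad S=\Big(\frac{\rho_0f}{c^2}\mathbf v-\mathbf g,\ \frac{\rho_0f}{c^2}\Big).$$

The matrix $\mathsf A$ does not depend on $\epsilon$. Its spatial block is $\mathsf A_0=\rho_0(1-\mathbf v\mathbf v^T/c^2)$. The cross terms cancel when $\psi=z$, so the subsonic condition gives

$$\partial z\cdot\mathsf A\,\partial z\ge C^{-1}|\partial z|^2. \tag{4.6}$$

If $S\in L^2$, the Lax–Milgram theorem supplies a solution with $\|\partial z\|\le C\|S\|$.

We need two local estimates. Taking $\psi=\zeta^2z$ in (4.5), with $\zeta$ a cutoff, gives

$$\int\zeta^2|\partial z|^2\le C\int\big(\zeta^2|S|^2+|\nabla\zeta|^2z^2\big). \tag{4.7}$$

Next, each derivative $\partial_jz$ obeys (4.5) with source $\partial_jS-(\partial_j\mathsf A)\partial z$. Apply (4.7) to the first and second derivatives of $z$, and use the Sobolev embedding $H^2\subset L^\infty$. On a ball of radius $\ell$ about $\mathbf x$ in which $\nabla^k\mathsf A=O(\ell^{-k})$, we obtain

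$$|\partial z(\mathbf x)|^2\le C\ell^{-d}\int_{\rm ball}|\partial z|^2+C\sum_{k\le2}\ell^{2k}\sup_{\rm ball}|\nabla^kS|^2 . \tag{4.8}$$

The same bound holds beside a wall, with $\ell$ fixed. To see this, subtract from $z$ its local mean $\bar z$, which only adds $-\mathsf A(0,\epsilon\bar z)$ to the source, and use the standard estimates for the Neumann problem.

## V. The Far Field

We now take $\Omega$ to be *open space*, the exterior of finitely many bounded bodies. Put $r=2+|\mathbf x|$. I write $O_*$ for a bound that may be differentiated, each derivative gaining a factor $1/r$. We suppose that

$$\mathbf v-\mathbf U=O_*(r^{-d/2}),\qquad \rho_0-\rho_\infty=O_*(r^{-d/2}). \tag{5.1}$$

The classical subsonic flows past a body decay at least this fast [13]. In two dimensions, (5.1) allows a net circulation.

Let $f$ and $\mathbf g$ be $O_*(r^{-d/2}\ln r)$. The source $S$ need not then be square integrable, but $\int_{|\mathbf x|<2R}|S|^2\le C\ln^3R$. We cut $S$ off at a large radius, solve (4.5), and set

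$$Z(R)=\int_{|\mathbf x|<R}|\partial z|^2 .$$

Take $R$ large enough to enclose the bodies, and let $\bar z$ be the mean of $z$ over the shell $R<|\mathbf x|<2R$. Apply (4.7) to $z-\bar z$, with $\zeta$ falling from one to zero across the shell. The Poincaré and Schwarz inequalities give

$$R^{-2}\int_{\rm shell}(z-\bar z)^2+R^d\epsilon^2\bar z^2\le C\int_{\rm shell}|\partial z|^2 .$$

This controls both the cutoff term and the extra source, so

$$Z(R)\le C\,[Z(2R)-Z(R)]+C\ln^3R .$$

We now use Widman's hole-filling device [14]. Moving $CZ(R)$ to the left gives $Z(R)\le\gamma Z(2R)+\ln^3R$, with $\gamma=C/(C+1)<1$. For the truncated problem $Z$ is bounded, so we may iterate:

$$Z(R)\le\sum_{k\ge0}\gamma^k\ln^3(2^kR)\le C\ln^3R .$$

This bound depends on neither $\epsilon$ nor the truncation. A weak limit therefore solves the untruncated problem and obeys the same bound. Using (4.8), with $\ell$ proportional to $r$, we get

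$$|\nabla z|+|\sigma|\le C\varpi,\qquad \varpi=r^{-d/2}(\ln r)^{3/2}.$$

Inserting this into (4.4) proves the following.

**Lemma 1.** *In open space, if $f,\mathbf g=O_*(r^{-d/2}\ln r)$, then*

$$|\langle\Lambda\rangle|\le C\Big\langle\int\varpi\,(|\mathbf p|+|q|)\Big\rangle . \tag{5.2}$$

The proof used neither the special form (3.4) of the sources nor the steady equations for the background. We will exploit this in Section VII.

Since $\varpi\to0$ at infinity, only sound that lingers near the bodies can contribute to (5.2). We next show that none does.

After the source stops, $Y=(\rho_1,\nabla\phi_1)$ evolves in $L^2\oplus\mathcal G$, where $\mathcal G$ is the $L^2$ closure of the gradients of test functions. Write $H=\frac12(Y,\mathcal BY)$, where $\mathcal B$ is bounded, positive and boundedly invertible. Then $\dot Y=\mathcal J\mathcal BY$, with $\mathcal J(\beta,\mathbf j)=(-\nabla\cdot\mathbf j,-\nabla\beta)$. With the wall condition, $\mathcal J$ is skew-adjoint. Hence $\mathcal{JB}$ is skew-adjoint in the energy inner product.

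Suppose that $Y$ and $\mathcal{JB}Y$ are bounded. Then $\beta=\mathbf v\cdot\nabla\phi_1+c^2\rho_1/\rho_0$ is bounded in $H^1$, and $\nabla\cdot(\mathsf A_0\nabla\phi_1+\rho_0\beta\mathbf v/c^2)$ is bounded in $L^2$. Elliptic regularity bounds $Y$ locally in $H^1$. Multiplication by $\varpi^{1/2}$ is therefore compact on the domain of $\mathcal{JB}$.

The RAGE theorem [15] states that, if a skew-adjoint generator has no eigenvalues, then $\|TY(t)\|^2$ has zero time average for every bounded $T$ that is compact on the generator's domain. It remains to exclude eigenvalues.

At zero frequency $\nabla\beta=0$, so $\beta=0$. The continuity equation then gives $\int\nabla\phi_1\cdot\mathsf A_0\nabla\phi_1=0$, and $Y=0$.

At frequency $\omega\ne0$ we may take $\phi_1=\beta/i\omega$, which is square integrable. It satisfies

$$(\nabla+i\mathbf b)\cdot\mathsf A_0(\nabla+i\mathbf b)\phi_1+N\phi_1=0,\qquad \mathbf b=\frac{\omega\mathbf v}{c^2-v^2},\quad N=\frac{\omega^2\rho_0}{c^2-v^2}.$$

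We use the following case of the Rellich-type theorem of Ikebe and Uchiyama [16]. Let the coefficients be real and smooth, with $\mathsf A_0$, $\mathbf b$ and $N$ approaching constants at the rate $O_*(1/r)$, and let the limits of $\mathsf A_0$ and $N$ be positive. Then an $L^2$ solution vanishes near infinity.

Condition (5.1) supplies these hypotheses, and unique continuation gives $\phi_1=0$ throughout $\Omega$. We have shown:

**Lemma 2.** *For every pulse in open space, $\langle\int\varpi E\rangle\to0$ as $\epsilon\to0$.*

## VI. Forces in Open Space

We can now compute more than the total force. Imagine displacing the walls along $\mathbf n$ by an arbitrary smooth amount $h$. The virtual work of the real second-order pressure is

$$W_h=\oint hP^{(2)} .$$

The displacement also changes the steady flow. With the conditions at infinity and the circulations held fixed, we have $\delta\mathbf v=\nabla w$ and $\delta\rho=-\rho_0\mathbf v\cdot\nabla w/c^2$. Varying the steady continuity equation $\int\rho_0\mathbf v\cdot\nabla\psi=0$ gives

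$$\int\nabla\psi\cdot\mathsf A_0\nabla w=-\oint h\rho_0\,\mathbf v\cdot\nabla\psi . \tag{6.1}$$

Since $\mathbf v$ is tangent to the walls, we can integrate the right side by parts along them. It vanishes for constant $\psi$, so the trace and Poincaré inequalities bound it by $C\|\nabla\psi\|$. Thus (6.1) has a unique solution with $\nabla w\in\mathcal G$.

This solution decays like a dipole field. Interior estimates first give $\nabla w=O(r^{-d/2})$. Extend $w$ and $\mathsf A_0$ smoothly into the bodies, and choose linear coordinates in which $\mathsf A_0(\infty)=1$. Then

$$\nabla^2w=\nabla\cdot\mathbf k+k_0,\qquad \mathbf k=(1-\mathsf A_0)\nabla w=O(r^{-d}).$$

Here $k_0$ is supported in the bodies. Its integral is zero, as we see by taking $\psi=1$ on a large ball in (6.1).

Convolution with the Green function gives $w=O(r^{1-d}\ln r)$, after a constant is dropped. Interior estimates now improve $\mathbf k$ to $O(r^{-3d/2}\ln r)$, and a second convolution removes the logarithm. Hence

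$$w=O_*(r^{1-d}),\qquad \delta\rho=O_*(r^{-d}). \tag{6.2}$$

Define

$$W_h^*=\oint hL-\int(\mathbf p\cdot\nabla w+q\,\delta\rho). \tag{6.3}$$

This involves no second-order field. When the source is off, differentiation at fixed $\phi_1$ shows that

$$W_h^*=\delta\int_\Omega\tfrac12\sqrt{-g}\,g^{\mu\nu}\partial_\mu\phi_1\partial_\nu\phi_1\,d^dx ,$$

where both the walls and the acoustic metric take part in the variation.

Now put $z=w$ and $\sigma=\delta\rho$ in (4.1), and use (6.1) and (3.6). The result is

$$W_h-W_h^*=\dot\Lambda,\qquad \Lambda=\int(\rho_2w-\phi_2\,\delta\rho)-\oint h\rho_0\phi_2 . \tag{6.4}$$

This $\Lambda$ has the form (4.2), with $f=w$, provided that

$$\nabla\cdot\mathbf g=\delta\rho,\qquad \mathbf g\cdot\mathbf n=-h\rho_0 .$$

To construct $\mathbf g$, split $\delta\rho$ into a part supported outside a large ball and a part of bounded support. Integrating the first along radii gives a radial field that is $O_*(r^{1-d}\ln r)$, by (6.2). The second part, with the boundary data, is an exterior Neumann problem for the Laplacian, and contributes a gradient that is $O_*(r^{1-d})$. Since $d-1\ge d/2$, both lemmas apply.

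**Theorem 1.** *For any uniformly subsonic potential flow in open space satisfying (5.1), and any smooth $h$,*

$$\Big|\int_0^\infty e^{-\epsilon t}(W_h-W_h^*)\,dt\Big|\le C\Big\langle\int\varpi E\Big\rangle . \tag{6.5}$$

*The constant depends only on the background and on $h$. For every pulse the right side tends to zero with $\epsilon$.*

For a rigid translation of all the bodies, $h=\mathbf e\cdot\mathbf n$, the flow moves with them. Then $w=-\mathbf e\cdot(\mathbf v-\mathbf U)$ and $\delta\rho=-\mathbf e\cdot\nabla\rho_0$, and comparison with (3.8) gives $W_h^*=\mathbf e\cdot\mathbf F^*$. If $\mathbf K_{\rm in}=-\int dt\int\rho_1\nabla\chi$ is the pseudomomentum supplied by the source, it follows that

$$\boxed{\ \int_0^\infty e^{-\epsilon t}\,\mathbf F\,dt=\mathbf K_{\rm in}-\langle\mathbf K\rangle+o(1).\ } \tag{6.6}$$

This is the pseudomomentum rule. It applies, for example, to a vortex trapped on a wire of any cross-section. The second-order flow exerts a Kutta–Joukowski force on the wire, but (6.6) shows that its impulse is already counted in the pseudomomentum budget.

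Other choices of $h$ give the torque, or the force on one body among several. In these cases the flow need not move rigidly with the wall, and (6.3) is what replaces the rule.

The theorem also covers sources that are left on. Suppose that the sound radiates, in the sense that $H=O(t)$ and the energy in every bounded region is $o(t)$. Then $\int\varpi E=o(t)$. Multiplying (6.5) by $\epsilon$ gives $\langle W_h-W_h^*\rangle\to0$, so the *mean* forces agree.

## VII. Vortices and the Kelvin Impulse

Consider a smooth steady vortex of circulation $\Gamma$ in the plane, with no walls and with $\mathbf U=0$. Outside a disc $D$ the flow is irrotational and uniformly subsonic, and obeys (5.1). Inside $D$ it may have any vorticity and any Mach number.

The source $\chi$ acts outside $D$. We allow body forces in $D$ that hold the vortex, and write $-\mathbf F$ for the coefficient of $a^2$ in their resultant. For a free vortex, $\mathbf F=0$. The vorticity and these forces are to lie within a closed streamline inside $D$, so that the disturbance stays irrotational outside.

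Write $\mathbf u_1$ and $\mathbf u_2$ for the velocity perturbations, and use $\mathbf u_1$ in place of $\nabla\phi_1$ in $\mathbf p$ and $E$. Define $\mathbf F^*$ by the first equality in (3.8). Other definitions of pseudomomentum differ from $\mathbf p$ in the core, but a difference that is $o(t)$ does not affect mean rates.

The second-order Kelvin impulse is

$$\mathbf I=\rho_\infty\int(y,-x)\,\operatorname{curl}\mathbf u_2=\rho_\infty\int\mathbf u_2 .$$

For a constant vector $\mathbf e$, conservation of momentum now reads

$$\mathbf e\cdot(\mathbf F+\dot{\mathbf I}-\mathbf F^*)=-\dot\Lambda,\qquad \Lambda=\mathbf e\cdot\int\big[\rho_2\mathbf v+(\rho_0-\rho_\infty)\mathbf u_2\big]. \tag{7.1}$$

The term $\Lambda$ is absent for an incompressible mean flow. We must show that it contributes no mean force.

Compressible vortices can be unstable [17], so some hypothesis is needed. Let $D'$ be the concentric disc of twice the radius. I assume the following.

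- The disturbance grows at most polynomially, and $\int\varpi E=o(t)$.
- The core drifts without secular deformation. That is, there is a smooth displacement $a^2\mathbf X(t)$, with $\mathbf X(0)=0$ and $\dot{\mathbf X}$ bounded, such that

$$m(t)=\int_{D'}\big(|\rho_2+\mathbf X\cdot\nabla\rho_0|+|\mathbf u_2+\mathbf X\cdot\nabla\mathbf v|\big)=o(t). \tag{7.2}$$

The explicit calculations in [10, 11] likewise treat the core as being carried bodily. We assume neither steadiness nor decay of the second-order flow outside $D'$.

First we subtract the drift. Let $\eta$ be a smooth function of $\epsilon\mathbf x$ that falls from one to zero across the ring $1/\epsilon<|\mathbf x|<2/\epsilon$, with $\epsilon$ small enough that the ring lies outside $D'$. Put

$$\rho'=\rho_2+\mathbf X\cdot\nabla[\eta(\rho_0-\rho_\infty)],\qquad \mathbf u'=\mathbf u_2+\eta\,\mathbf X\cdot\nabla\mathbf v+(\mathbf X\cdot\mathbf v)\nabla\eta .$$

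Outside $D$ we have $\mathbf u'=\nabla\phi'$, where $\phi'=\phi_2+\eta\,\mathbf X\cdot\mathbf v$.

The primed fields obey the continuity equation in (3.3) everywhere, and the Bernoulli equation outside $D$, with sources

$$\mathbf p'=\mathbf p-\eta(\rho_0-\rho_\infty)\dot{\mathbf X}+O(\epsilon^2|\mathbf X|),\qquad q'=q-\eta\,\dot{\mathbf X}\cdot\mathbf v+O(\epsilon^2|\mathbf X|).$$

The error terms are supported on the ring. For $q'$ we have used the constancy of $\frac12v^2+\mu(\rho_0)$ outside $D$. For $\mathbf p'$ we have written $\rho_0\mathbf v=\nabla^\perp\Psi$, so that

$$\eta\,\mathbf X\cdot\nabla(\rho_0\mathbf v)=\nabla^\perp(\eta\,\mathbf X\cdot\nabla\Psi)-(\mathbf X\cdot\nabla\Psi)\nabla^\perp\eta ,$$

and discarded the first term, which has no divergence.

Passing to the primed fields changes $\Lambda$ by only $O(\epsilon^2|\mathbf X|)$. The main terms combine into the total derivative $\mathbf X\cdot\nabla[\eta(\rho_0-\rho_\infty)\mathbf v]$, which integrates to zero.

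Next we replace the core. Let $\zeta$ rise from zero on $D$ to one outside $D'$, and let $\bar\phi(t)$ be the mean of $\phi'$ over $D'\setminus D$. Set

$$\phi''=\zeta\phi'+(1-\zeta)\bar\phi .$$

Define $\mathbf p''$ and $q''$ by

$$\mathbf p''=\mathbf p'+(1-\zeta)\rho'\mathbf v+\rho_0(\mathbf u'-\nabla\phi''),\qquad q''=-\dot\phi''-\zeta\mathbf v\cdot\nabla\phi''-\frac{c^2}{\rho_0}\rho' .$$

Then $(\rho',\phi'')$ satisfies (3.3) in the whole plane, with these sources and with the subsonic field $\zeta\mathbf v$ in place of $\mathbf v$.

Outside $D'$ the sources are unchanged. Inside, Poincaré's inequality bounds $\int_{D'}|\nabla\phi''|$ by $Cm$, and the Bernoulli equation in $D'\setminus D$ bounds $\dot\phi''$. Thus

$$\int_{D'}(|\mathbf p''|+|q''|)\le C\Big(m+|\dot{\mathbf X}|+\int_{D'}E\Big).$$

This second replacement changes $\Lambda$ by $O(m)$.

We can now apply Lemma 1, with $f=\mathbf e\cdot\mathbf v$ and $\mathbf g=(\rho_0-\rho_\infty)\mathbf e$. We have $\int\eta\varpi/r\le C|\ln\epsilon|^{5/2}$. The ring terms contribute at most $C\epsilon\langle|\mathbf X|\rangle|\ln\epsilon|^{3/2}$, and $\langle|\mathbf X|\rangle\le C/\epsilon$. Therefore

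$$|\langle\Lambda\rangle|\le C\Big\langle m+\int\varpi E\Big\rangle+C|\ln\epsilon|^{5/2}=o(1/\epsilon),$$

and $\langle\dot\Lambda\rangle=\epsilon\langle\Lambda\rangle\to0$.

Finally, insert the factor $1-\zeta$ in the vorticity integral for $\mathbf I$ and integrate by parts. This gives $\mathbf I=-\rho_\infty\Gamma\,\hat{\mathbf z}\times\mathbf X+O(m)$. We have proved:

**Theorem 2.** *Under the hypotheses of this section, whatever the Mach number of the core,*

$$\big\langle\mathbf F-\rho_\infty\Gamma\,\hat{\mathbf z}\times\dot{\mathbf X}-\mathbf F^*\big\rangle\to0 . \tag{7.3}$$

A held vortex feels the mean force $\mathbf F^*$. A free one drifts at the corresponding Magnus velocity. The density in this relation is that at infinity, however depleted the core may be.

## VIII. Ducts

We return to subsonic potential flow, and let $\Omega$ be a bounded junction joined to finitely many straight semi-infinite ducts. Duct $\alpha$ has area $A_\alpha$ and outward axis $\mathbf e_\alpha$. We use an axial coordinate $s>0$, and transverse coordinates $\mathbf x_\perp$ measured from the centroid.

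The flow in each duct is to approach a uniform state exponentially, together with its derivatives. That state has velocity $\mathbf V_\alpha=U_\alpha\mathbf e_\alpha$ and parameters $\rho_\alpha,c_\alpha,G_\alpha$. Define

$$\bar{\mathbf V}=\frac{\sum_\alpha Y_\alpha(\mathbf V_\alpha+c_\alpha\mathbf e_\alpha)}{\sum_\alpha Y_\alpha},\qquad Y_\alpha=\frac{\rho_\alpha A_\alpha}{c_\alpha}. \tag{8.1}$$

This is a weighted mean of the velocities at which long waves leave the junction.

To find $\mathbf e\cdot\langle\mathbf M\rangle$ we need (4.3) with $f=\mathbf e\cdot\mathbf v$ and $\mathbf g=\rho_0\mathbf e$. Put

$$B_\alpha=\mathbf e\cdot(\bar{\mathbf V}-\mathbf V_\alpha),\qquad \lambda_\alpha=c_\alpha-U_\alpha .$$

Substitution shows that an exact solution in the uniform duct is

$$z_\alpha=\frac{\mathbf e\cdot\bar{\mathbf V}+B_\alpha(e^{-\epsilon s/\lambda_\alpha}-1)}{\epsilon}+y_\alpha(\mathbf x_\perp),\qquad \sigma_\alpha=\frac{\rho_\alpha B_\alpha}{c_\alpha\lambda_\alpha}e^{-\epsilon s/\lambda_\alpha}+\frac{\rho_\alpha\epsilon}{c_\alpha^2}y_\alpha . \tag{8.2}$$

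Here $y_\alpha$ solves $c_\alpha^2\nabla_\perp^2y_\alpha=\epsilon^2y_\alpha$, with $\partial_ny_\alpha=-\mathbf e\cdot\mathbf n$. It has zero mean, and equals $-\mathbf e\cdot\mathbf x_\perp+O(\epsilon^2)$.

The axial part of $\nabla z_\alpha$ stays of order one out to distances $1/\epsilon$, which is just how far the sound travels during the averaging time. This is why a duct differs from open space.

Let $\mathbf j_\alpha=\rho_\alpha(\nabla z_\alpha+\mathbf e)+\sigma_\alpha\mathbf V_\alpha$. Its flux through the section $s=0$ is $\rho_\alpha A_\alpha(\mathbf e\cdot\mathbf e_\alpha-B_\alpha/c_\alpha)$. The definition (8.1) makes these fluxes sum to zero.

Join the $z_\alpha$ to the constant $\mathbf e\cdot\bar{\mathbf V}/\epsilon$ in the junction, using fixed cutoffs, and call the result $z^{\rm app}$. Define $\sigma$ from it by the first equation of (4.3). The second equation then leaves a residual with two parts.

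- The first is $\int S'\cdot\partial\psi$, where $S'$ is the difference between the actual $(\mathbf j,\sigma)$ and $(\mathbf j_\alpha,\sigma_\alpha)$, the latter being taken as zero in the junction. It is bounded and decays exponentially, uniformly in $\epsilon$, and it converges pointwise as $\epsilon\to0$.
- The second is $-\sum_\alpha\int_{s=0}\psi\,\mathbf j_\alpha\cdot\mathbf e_\alpha$. It vanishes for constant $\psi$. It is therefore bounded by $C\|\nabla\psi\|$, and converges in the corresponding norm.

The residual can thus be written as $-\int S_\epsilon\cdot\partial\psi$, with $S_\epsilon$ convergent in $L^2$. We cancel it by adding to $z^{\rm app}$ the solution $z'$ of (4.5) with source $S_\epsilon$.

The vectors $\partial z'$ are bounded in $L^2$. Any weak limit of $\epsilon z'$ has zero gradient, and so vanishes. Any weak limit of $\nabla z'$ lies in $\mathcal G$ and solves the problem with $\epsilon=0$, whose solution is unique. The identity $\int\partial z'\cdot\mathsf A\,\partial z'=\int S_\epsilon\cdot\partial z'$ then shows that the energy norms converge, so the convergence is strong.

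It follows from (4.8), applied with the smooth form of the residual, that $\partial z'$ is bounded and becomes small far down the ducts, uniformly as $\epsilon\to0$.

Say that a wave *escapes* if, as $t\to\infty$, it approaches in energy norm a sum of outgoing waves of the uniform ducts. This excludes trapped modes, which ducts can support [18]. For an escaping wave the energy in any bounded region tends to zero. Neither $z'$ nor the junction then contributes to (4.4), and

$$\mathbf e\cdot\langle\mathbf M\rangle=\sum_\alpha\Big\langle\int_{s>0}\Big[\frac{B_\alpha}{c_\alpha\lambda_\alpha}e^{-\epsilon s/\lambda_\alpha}(\rho_\alpha q-c_\alpha p_s)-\mathbf e\cdot\mathbf p_\perp\Big]\Big\rangle+o(1), \tag{8.3}$$

where $\mathbf p$ and $q$ may be evaluated on the outgoing waves.

In a uniform duct $\dot E+\nabla\cdot(\mathbf VE+c^2\mathbf p)=0$. Hence $c^2\int\mathbf p_\perp$ is the time derivative of the bounded quantity $\int\mathbf x_\perp E$, and the last term in (8.3) averages to zero.

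For the other term, resolve the wave into transverse modes with eigenvalue $\kappa^2$ and axial wavenumbers $k$. Put $\cos\theta=k/\sqrt{k^2+\kappa^2}$, so that the group velocity is $V_g=U+c\cos\theta>0$. On averaging over the phase and the cross-section, each component has $\rho q=GE$ and $cp_s=E\cos\theta$.

By stationary phase, multiplication by $\Phi(s/t)$ becomes multiplication of each component by $\Phi(V_g)$ as $t\to\infty$. Plancherel's theorem then gives

$$\int\Phi(s/t)\,(\rho q-cp_s)\to\int\Phi(V_g)\,(G-\cos\theta)\,d\mathcal E$$

for bounded continuous $\Phi$. Here $d\mathcal E$ is the distribution of $\int E$ among the components. The oscillating cross terms vanish by the Riemann–Lebesgue lemma. The limit holds first for finite sums of smooth packets, and then for all waves by continuity in the energy norm.

Now put $\tau=\epsilon t$ in (8.3) and use dominated convergence. The time average produces the factor

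$$\int_0^\infty e^{-\tau-\tau V_g/\lambda}\,d\tau=\frac{\lambda}{c(1+\cos\theta)} .$$

Combining this with (3.9), we find the error in the rule:

$$\boxed{\ \lim_{\epsilon\to0}\int_0^\infty e^{-\epsilon t}(\mathbf F-\mathbf F^*)\,dt=\sum_\alpha\frac{\mathbf V_\alpha-\bar{\mathbf V}}{c_\alpha^2}\int\frac{G_\alpha-\cos\theta}{1+\cos\theta}\,d\mathcal E_\alpha .\ } \tag{8.4}$$

It remains to ask when this vanishes for every wave. By (4.4), the error is a quadratic form in the state left by the source, bounded uniformly in $\epsilon$, plus a term of order $\epsilon$.

The states that sources can leave at a given time are dense. Indeed, a solution orthogonal to all of them has $\int dt\int\nabla\chi\cdot(\rho_0\nabla\phi_1+\rho_1\mathbf v)=0$ for every $\chi$, so $\dot\rho_1=0$. The continuity equation then fixes $\nabla\phi_1$ in terms of $\rho_1$. The solution is thus steady, and vanishes as in Section V. We may therefore define the error for every finite-energy wave by continuity, and (8.4) holds for all those that escape.

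If every $\mathbf V_\alpha=\bar{\mathbf V}$, the error is zero. Suppose instead that $\mathbf V_\alpha\ne\bar{\mathbf V}$ for some $\alpha$. In that duct, choose a smooth outgoing packet in one mode with $\kappa>0$, with $\cos\theta$ confined to a short interval that excludes $G_\alpha$. Cut it off near the junction.

This packet satisfies the wall condition, and satisfies (3.2) up to an error whose energy norm is $O(t^{-2})$. The reason is that the packet decays rapidly in a region $s<\delta t$, by non-stationary phase, while the background is exponentially close to uniform beyond it. Integrating the error back from $t=\infty$, as in Cook's method [15], gives an exact solution with this outgoing wave. For that solution (8.4) is not zero.

Finally, equal velocities imply equal densities, by Bernoulli's equation. The condition $\mathbf V_\alpha=\bar{\mathbf V}$ then reduces, by (8.1), to a condition on the areas.

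**Theorem 3.** *For an escaping wave in a system of ducts, the error in the pseudomomentum rule is (8.4). It vanishes for every escaping wave of finite energy if and only if all the $\mathbf V_\alpha$ are the same vector and*

$$\sum_\alpha A_\alpha\mathbf e_\alpha=0 . \tag{8.5}$$

The rule thus holds for an obstacle or constriction in a straight uniform pipe, with or without flow. It fails for a change of area and for a bend.

For plane waves in a single closed tube, $\bar{\mathbf V}=c\,\mathbf e_1$, and (8.4) reproduces the extra momentum $(G-1)\mathcal E/2c$ of Section II. For a pipe of still fluid whose area changes from $A_-$ to $A_+$, the error for plane waves, measured toward the $A_+$ side, is

$$-\frac{G-1}{2}\,\frac{A_+-A_-}{A_++A_-}\,\frac{\mathcal E}{c}.$$

It is of the same order as the pseudomomentum itself. These values refer to our source, a localized potential force that adds no mass. In a duct, a source that injects mass at second order would make a further contribution.

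## IX. Summary

Real and pseudomomentum budgets differ by the momentum left in the second-order flow, and the geometry at infinity decides whether this difference survives.

In open space it does not. For any subsonic potential flow past rigid bodies the pseudomomentum rule gives the total impulse, and the variation of the acoustic action gives its distribution over the walls. The rule also gives the mean recoil of a vortex at any Mach number, provided that the sound radiates and the core keeps its shape. Whether a particular vortex behaves in this way is a stability question that I have not addressed.

In ducts the difference generally survives, and depends on the Grüneisen parameter. Even there the second-order flow need not be calculated, since (8.4) gives its entire contribution to the total impulse in terms of the outgoing sound.
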